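\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\pd}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\ep}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Time regularity and sharp boundary estimates]{Time regularity and sharp local estimates for the Stokes equations near a curved boundary}
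\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much regularity in time makes a very weak solution of the Stokes equations regular in space up to a curved boundary. Under the no-slip condition, $\nabla^ku\in L^r_tL^q_x$ for $k=1,2$ as soon as $u$, measured in an arbitrarily weak spatial norm, has $\frac k2-\frac1{2q}$ time derivatives in the Triebel--Lizorkin scale $F_{r,q}$. Nothing is assumed about the pressure, and a $C^1$ boundary suffices for $k=1$. Under the Navier condition, the gradient estimate holds for very weak solutions with no time regularity, and the exponent for $k=2,3$ is $\frac{k-1}2-\frac1{2q}$. These time spaces are optimal on every boundary, apart from a degenerate relation between friction and curvature. Conversely, spatial regularity up to the boundary forces every smaller order of time regularity. As an application, we characterize the higher boundary regularity of bounded Navier--Stokes flows.
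\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to locate the threshold between local solutions of the Stokes equations that are regular up to a curved boundary and those that are not.

Let $\Omega\subset\R^d$, $d\ge2$, be a domain with $0\in\pd\Omega$ and outer normal $n$. Put $B_R^+(x_0)=B_R(x_0)\cap\Omega$, $B_R^+=B_R^+(0)$, $Q_R^+=B_R^+\times(-R^2,0)$, $\Gamma=B_1\cap\pd\Omega$ and $I=(-1,0)$. We write $L^{q,r}=L^r_tL^q_x$. We study
\begin{equation}\tag{S}\label{S}
\pd_tu-\Delta u+\nabla p=f+\div\FF,\qquad \div u=0\qquad\text{in }Q_1^+,
\end{equation}
with the no-slip condition
\begin{equation}\label{noslip}
u=0\quad\text{on }\Gamma\times I,
\end{equation}
or the Navier condition
\begin{equation}\label{navier}
u\cdot n=0,\qquad[(2\DD u+\FF)n]_{tan}+\alpha u=0\quad\text{on }\Gamma\times I .
\end{equation}
Here $\DD u$ is the symmetric gradient. The choice $f=0$, $\FF=-u\otimes u$ gives the Navier--Stokes equations.

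We first review earlier work. Under \eqref{noslip}, local estimates of $\pd_tu,\nabla^2u,\nabla p$ with $\|p\|_{L^{q,r}}$ on the right go back to Seregin \cite{Se}; see \cite{VS,Br} for curved boundaries. The pressure cannot simply be dropped. Kang \cite{Ka} and Seregin--\v Sver\'ak \cite{SS} found solutions with unbounded gradient. Chang--Kang \cite{CK1,CK2} showed that Caccioppoli's inequality fails and that, for each $q>1$, a bounded solution can have $\nabla u\notin L^q$. Under \eqref{navier} on a flat boundary, Chen, Liang and Tsai proved a gradient estimate without pressure for very weak solutions \cite{CLT24}, and showed that its analogue for second derivatives is false \cite{CLT25}. Dong--Kwon \cite{DK} obtained a priori Hessian estimates on curved boundaries, which are free of the pressure when the friction cancels the curvature.

The closest work is \cite{CLT}, which contains three results for \eqref{S}. Theorem 1.1 there bounds $\nabla u$ and $\pd_tu,\nabla^2u,\nabla p$ near a $C^{1,1}$ no-slip boundary, for very weak solutions with $u,p\in L^{q,r}$. Theorem 1.2 bounds $\nabla u$ under \eqref{navier} without the pressure, provided that $\nabla u\in L^1$ is already known; the case of very weak solutions is left open. Theorem 1.3 bounds $\nabla^2u$ and $\nabla^3u$ under \eqref{navier}, assuming $\nabla u\in L^1$ and $u,p\in L^{q,r}$.

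Throughout, $1<q,r<\infty$ and $q_*=\max\{1,\frac{dq}{d+q}\}$, except that $q_*$ is any number larger than $1$ when $q=\frac d{d-1}$. Fix an integer $m>\frac d2+2$, as large as desired, and let
\[
Y=W^{-m,2}(B_1^+)\supset L^1(B_1^+).
\]
Set $\beta=0$ for \eqref{noslip} and $\beta=1$ for \eqref{navier}, and
\begin{equation}\label{sigma}
\sigma_k=\sigma_k(q)=\frac{k-\beta}2-\frac1{2q}.
\end{equation}
The Triebel--Lizorkin space $F^\sigma_{r,q}(I;Y)$ is defined in \eqref{TL}; for $q=r$ it is the Slobodeckij space $W^{\sigma,r}(I;Y)$. Very weak solutions are introduced in Definition \ref{def:vw}, which does not involve the pressure of $u$. In each estimate below, finiteness of the right side implies that the derivatives on the left exist. Constants depend only on $d,q,q_*,r,m,\alpha$ and $\Gamma$.

\begin{thm}[Derivative estimates for no-slip BC]\label{T1}
Let $u$ be a very weak solution of \eqref{S}, \eqref{noslip}. If $\Gamma\in C^1$, then
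\begin{equation}\label{e1}
\|\nabla u\|_{L^{q,r}(Q^+_{1/2})}\lec\|u\|_{F^{\frac12-\frac1{2q}}_{r,q}(I;Y)}+\|f\|_{L^{q_*,r}(Q_1^+)}+\|\FF\|_{L^{q,r}(Q_1^+)} .
\end{equation}
If $\Gamma\in C^{1,1}$ and $\FF=0$, then
\begin{align}
\|\nabla^2u\|_{L^{q,r}(Q^+_{1/2})}&\lec\|u\|_{F^{1-\frac1{2q}}_{r,q}(I;Y)}+\|f\|_{L^{q,r}(Q_1^+)},\label{e2}\\
\|\pd_tu,\nabla^2u,\nabla p\|_{L^{q,r}(Q^+_{1/2})}&\lec\|u,\pd_tu\|_{L^r(I;Y)}+\|f\|_{L^{q,r}(Q_1^+)}.\label{e3}
\end{align}
\end{thm}

\emph{Comments on Theorem \ref{T1}}:
\begin{enumerate}
\item[(i)] The hypothesis can be placed on the pressure instead. Suppose that $u\in L^1(I;Y)$ and $p=\pd_tP$ with $P\in F^\sigma_{r,q}(I;Y)$. The identity $\pd_t(u+\nabla P)=\Delta u+f+\div\FF$ gives first $u\in L^r(I;W^{-m-2,2})$ and then $u\in F^\sigma_{r,q}(I;W^{-m-4,2})$. As $m$ is arbitrary, \eqref{e1} and \eqref{e2} only ask for a pressure of \emph{negative} order in time, namely $-\frac12-\frac1{2q}$ and $-\frac1{2q}$.
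\item[(ii)] In the same way, \eqref{e3} only asks for $u\in L^1(I;Y)$ and $p\in L^r(I;Y)$. When $f+\div\FF\in L^{q,r}$, the term $\div\FF$ can be moved into $f$. Hence Theorem \ref{T1} contains \cite[Theorem 1.1]{CLT}.
\item[(iii)] For $q=r=2$ and zero force, \eqref{e1} is a valid substitute for Caccioppoli's inequality:
$\|\nabla u\|_{L^2(Q^+_{1/2})}\lec\|u\|_{H^{1/4}(I;Y)}$.
\end{enumerate}

\begin{thm}[Gradient estimate for Navier BC]\label{T2}
Let $\Gamma\in C^{1,1}$ and $\alpha\in L^\infty(\Gamma)$, of either sign. Every very weak solution of \eqref{S}, \eqref{navier} satisfies
\begin{equation}\label{e4}
\|\nabla u\|_{L^{q,r}(Q^+_{1/2})}\lec\|u\|_{L^r(I;Y)}+\|f\|_{L^{q_*,r}(Q_1^+)}+\|\FF\|_{L^{q,r}(Q_1^+)}.
\end{equation}
\end{thm}

\begin{thm}[Higher derivative estimates for Navier BC]\label{T3}
Let $k\in\{2,3\}$, $\Gamma\in C^{k,1}$, $\FF=0$, and let $\alpha\ge0$ be constant. Every very weak solution of \eqref{S}, \eqref{navier} satisfies
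\begin{align}
\|\nabla^ku\|_{L^{q,r}(Q^+_{1/2})}&\lec\|u\|_{F^{\frac{k-1}2-\frac1{2q}}_{r,q}(I;Y)}+\|f\|_{L^r(I;W^{k-2,q}(B_1^+))},\label{e5}\\
\|\nabla^{k-2}\pd_tu,\nabla^{k-1}p\|_{L^{q,r}(Q^+_{1/2})}&\lec\|u,\pd_tu\|_{L^r(I;Y)}+\|f\|_{L^r(I;W^{k-2,q}(B_1^+))}.\label{e6}
\end{align}
\end{thm}

\emph{Comments on Theorems \ref{T2} and \ref{T3}}:
\begin{enumerate}
\item[(i)] Theorem \ref{T2} settles the case left open in comment (ii) on \cite[Theorem 1.2]{CLT}.
\item[(ii)] In Theorem \ref{T3} the pressure may have order $-\frac12-\frac1{2q}$ in time for $k=2$, and $-\frac1{2q}$ for $k=3$.
\item[(iii)] We do not try to lower the boundary regularity in \eqref{e2}--\eqref{e6}. For estimates in rougher domains, global or with the pressure on the right, see \cite{Br,BG,BS}.
\end{enumerate}

The next two theorems show that the above results are sharp. We say that \emph{$(H_k)$ holds at $x_*\in\Gamma$} if $\Gamma$ and $\alpha$ are as in \eqref{e1}, \eqref{e2} or \eqref{e5}, the estimate for $\nabla^k u$, and if, in the Navier case, $\alpha/2$ is not an eigenvalue of the shape operator $S=\nabla_{tan}n$ at $x_*$.

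\begin{thm}[Spatial regularity forces time regularity]\label{T4}
Assume $(H_k)$ at $x_*$, and let $f,\FF$ be as in the corresponding estimate. Let $u$ be a very weak solution with $u\in L^r(J;W^{k,q}(B_R^+(x_*)))$ for some $R>0$ and some interval $J\subset I$. Then for each $0<\sigma<\sigma_k$ there is $\rho>0$ such that
\[
u\in F^\sigma_{r,q}\big(J;W^{-m,2}(B_\rho^+(x_*))\big).
\]
This is false for $\sigma=\sigma_k$, even for a flat boundary and zero force.
\end{thm}

\begin{thm}[Optimality of the time space]\label{T5}
Assume $(H_k)$ at $x_*$. There are $R>0$ and a measure $\mathbf m$ on $[0,\frac18]$, of finite variation in $L^s(B_R^+(x_*))$ for every $s<\infty$, with the following property. If $a\in L^r(\R)$ vanishes for $t<-\frac18$, then
\[
u_a(t)=\int a(t-\tau)\,d\mathbf m(\tau)
\]
is a very weak solution with zero force in $B_R^+(x_*)\times I$, and for each $0<\rho<R$,
\[
\nabla^ku_a\in L^{q,r}(B_\rho^+(x_*)\times I)\quad\Longleftrightarrow\quad a\in F^{\sigma_k}_{r,q}(I).
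\]
\end{thm}

\emph{Comments on Theorems \ref{T4} and \ref{T5}}:
\begin{enumerate}
\item[(i)] Theorem \ref{T4} has no interior analogue, because of Serrin's solutions $a(t)\nabla h(x)$ with $h$ harmonic. For zero force, Proposition \ref{P:point} upgrades $W^{-m,2}$ to $W^{\beta,s}$ on a smaller cylinder. For example, a no-slip solution with $\nabla u\in L^2$ lies locally in $H^\sigma_tL^s_x$ for all $\sigma<\frac14$ and $s<\infty$. It may still be unbounded \cite{CK4}.
\item[(ii)] The solution $u_a$ inherits the translation invariant time regularity of $a$. So neither $\sigma_k$ nor the index $q$ in $F^{\sigma_k}_{r,q}$ can be improved.
\item[(iii)] For $q=r$ and a flat boundary, the exponent $\frac12-\frac1{2q}$ already appears in the counterexample \cite[Proposition 4.1]{CK2}. The spaces $F^{\sigma}_{r,q}$ are familiar from parabolic trace theory \cite{DHP}. Our $u_a$ is driven by a distant force, like the half-space examples of \cite{CK3}.
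\end{enumerate}

As in \cite{CLT}, we mollify in time and use stationary theory to obtain qualitative regularity. We then localize with an operator that maps gradients to gradients, so that the pressure disappears; this is in the spirit of Wolf's local pressure \cite{Wo}. The localized field solves a global Stokes problem whose source contains no time derivative of $u$. The resulting semigroup kernel has size $\tau^{-1-\sigma_k(s)}$ in $W^{k,s}$. We sum its dyadic pieces by interpolating between two values of $s$, as in the Jawerth--Franke embeddings. For the converse, we show that the vorticity of the zero extension of $u$ is regular in time, and carry this information across $\Gamma$ by the three spheres inequality.

Finally, consider the Navier--Stokes equations. In \cite{CLT}, higher regularity at a boundary point is derived from boundedness of $u$ and integrability of $p$. The following condition is necessary as well as sufficient.

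\begin{thm}[Bounded Navier--Stokes flows]\label{T6}
Assume $(H_k)$ at $x_*$. Let $u$ be a bounded very weak solution with $f=0$ and $\FF=-u\otimes u$, and let $1\le q<\infty$, $1<r<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\nabla^ku\in L^{q_1,r}(B_\rho^+(x_*)\times(-\rho^2,0))$ for some $q_1>q$ and $\rho>0$.
\item[(b)] $u\in W^{\sigma,r}\big((-\rho^2,0);W^{-m,2}(B_\rho^+(x_*))\big)$ for some $\sigma\in(\sigma_k(q),1)$ and $\rho>0$.
\end{enumerate}
\end{thm}

Section \ref{s2} fixes notation and definitions. Section \ref{s3} develops the localization and proves Theorem \ref{T2}. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{s4}, and Theorems \ref{T4}--\ref{T6} in Section \ref{s5}. Section \ref{s6} contains auxiliary lemmas, which do not depend on Sections \ref{s3}--\ref{s5}.

\section{Notations and preliminaries}\label{s2}

\subsection{Notations}
Spatial exponents $s$ lie in $(1,\infty)$, and $s'$ is the conjugate exponent. The letter $N$ denotes positive exponents that depend only on $d,m,s$ and may change from line to line. We write $\|v,w\|=\|v\|+\|w\|$, $\omega(v)_{ij}=\pd_iv_j-\pd_jv_i$ and $(v\wedge w)_{ij}=v_iw_j-v_jw_i$.

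For a Banach space $X$, a bounded interval $J$ and $0<\sigma<1$, set
\begin{equation}\label{TL}
\begin{gathered}
d_jw(t)=2^j\int_{J\cap(t-2^{-j},t)}\|w(t)-w(t')\|_X\,dt',\\
\|w\|_{F^\sigma_{r,q}(J;X)}=\|w\|_{L^r(J;X)}+\big\|(2^{j\sigma}d_jw)_{j\ge0}\big\|_{L^r(J;\ell^q)} .
\end{gathered}
\end{equation}
We use this description by differences as the definition. Three properties follow directly from it.
\begin{enumerate}
\item[(F1)] If $w\in L^r$ and $\|d_jw\|_{L^r}\lec2^{-j\sigma'}$ with $\sigma'>\sigma$, then $w\in F^\sigma_{r,q}$. This applies to $W^{1,r}$ and to $F^{\sigma'}_{r,\tilde q}$ for any $\tilde q$.
\item[(F2)] Convolution with a finite measure on $[0,T]$ maps $F^\sigma_{r,q}(t_0,t_1)$ into $F^\sigma_{r,q}(t_0+T,t_1)$.
\item[(F3)] Let $\zeta$ be Lipschitz and vanish near the left end of $J$, and extend $\zeta w$ by zero to the left. Then $d_j(\zeta w)(t)\lec d_jw(t)+2^{-j}\|w(t)\|_X$ for $t\in J$.
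\end{enumerate}

\subsection{Local geometry and cut-off operators}
Fix $x_*\in B_1\cap\overline\Omega$ and write $G_R=B_R^+(x_*)$. If $x_*\in\Gamma$, choose coordinates and $R_0\le1$ so that $\Omega$ agrees in $B_{R_0}(x_*)$ with $\{x_d>\gamma(x')\}$, where $|\nabla\gamma|\le\frac12$. Choose also a domain $D\subset B_1^+$, diffeomorphic to a ball and as smooth as $\Gamma$, with $D\cap B_{R_0}(x_*)=G_{R_0}$. If $x_*\in\Omega$, let $D\subset B_1^+$ be a ball containing $\overline{B_{R_0}(x_*)}$. We extend $\alpha$ to $\pd D$ as a bounded function, constant if $\alpha$ is constant. We decrease $R_0$ when needed.

Let $x_0\in\overline{G_{R_0/2}}$ and $0<\rho\le R_0/16$. Take $\chi\in C_c^\infty(B_{2\rho}(x_0))$ with $\chi=1$ on $B_\rho(x_0)$, and $\theta\in C_c^\infty(B_\rho(x_0+5\rho e_d))$ with $\int\theta=1$. Both are obtained from fixed functions by translation and dilation. The regularized Poincar\'e operator is
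\[
\cR v(x)=\int\theta(z)\int_0^1(x-z)\cdot v\big(z+\lambda(x-z)\big)\,d\lambda\,dz .
\]
It satisfies $\cR\nabla P=P-\int\theta P$, so $\div\cR^*\vartheta=-\vartheta$ when $\int\vartheta=0$. Both $\cR$ and the Bogovskii operator $-\cR^*$ are pseudodifferential operators of order $-1$, by Costabel--McIntosh \cite[Section 3]{CM}. Segments from $B_{2\rho}^+(x_0)$ to the support of $\theta$ stay in $B^+_{6\rho}(x_0)$. Hence, with $G=B_{7\rho}^+(x_0)$ and $j=0,1$,
\begin{equation}\label{R}
\|\cR v\|_{W^{j+1,s}(B_{2\rho}^+(x_0))}\lec\rho^{-N}\|v\|_{W^{j,s}(G)},\qquad
\|\cR^*\vartheta\|_{W^{j+1,s}(\R^d)}\lec\rho^{-N}\|\vartheta\|_{W^{j,s}(\R^d)} .
\end{equation}
In the second bound $\vartheta$ is supported in $\overline{B^+_{2\rho}(x_0)}$, and then $\cR^*\vartheta$ is supported in $\overline{B^+_{6\rho}(x_0)}$. We extend functions on $D$ by zero before applying $\cR^*$.

Let $\PP$ be the Helmholtz projection onto $L^s_\sigma(D)$. It is bounded on $L^s$ if $\pd D\in C^1$ \cite{SiS}, and on $W^{1,s}$ if $\pd D\in C^{1,1}$ \cite[Section 2.4]{Gr}. Define
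\begin{equation}\label{TLop}
T\varphi=\chi\varphi+\cR^*(\nabla\chi\cdot\varphi),\qquad Lv=\PP\big(\chi v+(\cR v)\nabla\chi\big).
\end{equation}
For $\varphi\in L^{s'}_\sigma(D)$ the field $T\varphi$ is solenoidal, and $\int Lv\cdot\varphi=\int v\cdot T\varphi$. Also $T\varphi=\varphi$ if $\varphi$ is supported in $B_\rho(x_0)$.

\subsection{The Stokes operator}
Let $\cV^s$ be the space of $W^{1,s}$ fields that satisfy $v=0$ (if $\beta=0$) or $v\cdot n=0$ (if $\beta=1$). The condition is imposed on $\pd\Omega\cap B$ for fields on $B\cap\Omega$, where $B$ is a ball, and on all of $\pd D$ for fields on $D$. Let $V^s$ be the solenoidal fields in $\cV^s(D)$, and put
\[
\fa(v,\phi)=\int2\DD v:\DD\phi\,dx+\int_{\pd}\alpha\,v\cdot\phi\,dS ,
\]
where the boundary term is absent if $\beta=0$.

If $\beta=1$ and $\pd D\in C^{1,1}$, then for $v\in\cV^s(D)$ and $\phi\in\cV^{s'}(D)$,
\begin{equation}\label{gaff}
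\int_D\pd_iv_j\,\pd_j\phi_i=\int_D\div v\,\div\phi-\int_{\pd D}Sv\cdot\phi .
\end{equation}
Indeed, for arbitrary smooth $v$, integration by parts gives \eqref{gaff} with the extra term $\int_{\pd D}\phi\cdot\nabla_{tan}(v\cdot n)$. This term is continuous in $v\in W^{1,s}$ and vanishes on $\cV^s$. Consequently, for solenoidal $v$ and $\phi$,
\begin{equation}\label{hodge}
\fa(v,\phi)=\frac12\int_D\omega(v):\omega(\phi)+\int_{\pd D}Mv\cdot\phi,\qquad M=\alpha-2S .
\end{equation}

Put $\langle Av,\phi\rangle=\fa(v,\phi)+\mu\int v\cdot\phi$, $X^s_{-1}=(V^{s'})'$, $X_0^s=L^s_\sigma(D)$ and $X_1^s=V^s$.

\begin{lem}\label{L:A}
Let $\pd D\in C^1$ if $\beta=0$, and $\pd D\in C^{1,1}$ if $\beta=1$. There is $\mu\ge0$, with $\mu=0$ if $\beta=0$, such that the following holds for every $s$. The operator $A:X_1^s\to X_{-1}^s$ is an isomorphism. With $X^s_{j+2}=A^{-1}X_j^s$, the operator $-A$ generates an analytic semigroup on $X_0^s$, and
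\begin{equation}\label{semi}
\|e^{-\tau A}g\|_{X_j^s}\lec\tau^{-j/2}\|g\|_{L^s},\qquad0<\tau\le1,\quad0\le j\le3 .
\end{equation}
Moreover, $A$ has maximal $L^r$-regularity on finite intervals in $X_0^s$, and also in $X^s_{\pm1}$ if $\beta=1$.
\end{lem}

For $\beta=0$, the isomorphism is due to \cite{GSS}, the semigroup bounds follow from Geng--Shen \cite[Theorem 1.1]{GS}, and maximal regularity is due to Liang \cite{Li}. We use the last fact only for $C^{1,1}$ domains, where it is older \cite{KKW}. The case $\beta=1$ is proved in Section \ref{s6}. The semigroups are consistent in $s$ and symmetric. By duality, $e^{-\tau A}$ and $A^{-1}$ map $(X_2^{s'})'$ into $X_0^s$.

We also use the stationary estimate. Let $k\ge2$ and $\Gamma,\alpha$ be as in \eqref{e2} or \eqref{e5}. Let $v\in\cV^s(B^+_{2\rho}(x_0))$ be solenoidal, with $\fa(v,\Phi)=\int h\cdot\Phi$ for all solenoidal $\Phi\in\cV^{s'}$ that vanish near $\pd B_{2\rho}(x_0)$. Then
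\begin{equation}\label{ell}
\|v\|_{W^{k,s}(B_\rho^+(x_0))}\le C_\rho\big(\|v\|_{W^{1,s}(B_{2\rho}^+(x_0))}+\|h\|_{W^{k-2,s}(B_{2\rho}^+(x_0))}\big).
\end{equation}
This is the time independent case of \cite[Theorems 1.1 and 1.3]{CLT}, with the pressure recovered in $L^s$ by de Rham's theorem. It is classical for smoother boundaries \cite{ADN}. In particular, $X_k^s\subset W^{k,s}(D)$ in these cases.

\subsection{Definition of very weak solutions}

\begin{defn}\label{def:vw}
A \emph{test triple} in a ball $B\subset B_1$ consists of functions $(\Phi,\Psi,g)$ on $B\cap\Omega$ that vanish near $\pd B$ and satisfy, for every $s$, the conditions $\Phi\in\cV^s$, $\div\Phi=0$, $\Psi,g\in L^s$ and
\begin{equation}\label{triple}
\fa(v,\Phi)-\int\Psi\div v=\int g\cdot v\qquad\text{for all }v\in\cV^{s'}.
\end{equation}
A field $u$, lying in $L^1(I;L^{s}(B\cap\Omega))$ for some $s>1$, is a \emph{very weak solution} in $(B\cap\Omega)\times I$ if for every test triple
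\[
\frac d{dt}\int u\cdot\Phi+\int u\cdot g=\int(f\cdot\Phi-\FF:\nabla\Phi)\qquad\text{in }\mathcal D'(I).
\]
\end{defn}

The triples $(0,\Psi,\nabla\Psi)$ encode $\div u=0$ and $u\cdot n=0$. Interior triples yield a distribution $p$ that satisfies \eqref{S}. Weak solutions with $\nabla u\in L^1_tL^s_x$ for some $s>1$ are very weak solutions.

When \eqref{ell} holds with $k=2$, test triples consist of solenoidal fields $\Phi\in\bigcap_sW^{2,s}$ that satisfy the boundary condition, with $g=-\Delta\Phi+\nabla\Psi$. Definition \ref{def:vw} is then the usual one. By density, it includes the very weak solution pairs of \cite[Theorem 1.1]{CLT}. On rougher boundaries, triples are needed because smooth test fields are too scarce. For example, if a plane $C^{1,1}$ curve is nowhere $C^{2,1}$, then every $W^{2,\infty}$ field tangent to it vanishes on it.

\section{Localization and proof of Theorem \ref{T2}}\label{s3}

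In this section $\Gamma\in C^1$ if $\beta=0$, while $\Gamma\in C^{1,1}$ and $\alpha\in L^\infty$ if $\beta=1$.

\subsection{Reduction to regular solutions}

\begin{lem}\label{L:loc}
Let $\phi\in V^s$ and $\psi,h\in L^s(D)$ satisfy $\fa(v,\phi)-\int\psi\div v=\int h\cdot v$ for all $v\in\cV^{s'}(D)$. There are $b$ and $e$, supported in $\overline{B_{6\rho}(x_0)}$ and constructed independently of $s$, such that $\Phi=\chi\phi+b\in V^s$, $\Psi=\chi\psi$ and $g=\chi h+e$ satisfy \eqref{triple}, and
\[
\|b\|_{W^{2,s}}\lec\rho^{-N}\|\phi\otimes\nabla\chi\|_{W^{1,s}},\qquad
\|e\|_{L^s}\lec\rho^{-N}\big(\|\phi\|_{W^{1,s}}+\|\psi\|_{L^s}\big).
\]
If $\beta=0$, then $\Phi=T\phi$.
\end{lem}

\begin{proof}
If $\beta=0$, put $b_1=0$. If $\beta=1$, the trace theorem \cite[Theorem 1.5.1.2]{Gr} and a cut-off give $b_1\in W^{2,s}(D)$, supported in $B_{2\rho}(x_0)$, with
\[
b_1=0,\qquad\pd_nb_1=-(\pd_n\chi)\phi-(\nabla\chi\cdot\phi)n\qquad\text{on }\pd D .
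\]
In both cases $\vartheta=\div(\chi\phi+b_1)=\nabla\chi\cdot\phi+\div b_1$ lies in $W_0^{1,s}(D)$ and has mean zero. By \eqref{R}, $\cR^*\vartheta\in W_0^{2,s}(D)$. Put $b=b_1+\cR^*\vartheta$, so that $\div\Phi=0$.

The symmetric tensor $\Sigma=\phi\otimes\nabla\chi+\nabla\chi\otimes\phi+2\DD b$ lies in $W^{1,s}$, and
\[
\fa(v,\Phi)=\fa(\chi v,\phi)+\int\nabla v:\Sigma-2\int v\cdot(\DD\phi\,\nabla\chi).
\]
If $\beta=1$, then $\Sigma n=-2(\nabla\chi\cdot\phi)n$ on $\pd D$. Hence $v\cdot\Sigma n=0$ in both cases. Integrating by parts gives \eqref{triple} with $e=\psi\nabla\chi-2\DD\phi\,\nabla\chi-\div\Sigma$.
\end{proof}

\begin{lem}\label{L:stat}
Let $v,h\in L^s(B^+_{8\rho}(x_0))$ satisfy $\int v\cdot g=\int h\cdot\Phi$ for all test triples in $B_{8\rho}(x_0)$. Then $v\in\cV^s(B_\rho^+(x_0))$, $\div v=0$, and
\[
\|v\|_{W^{1,s}(B_\rho^+(x_0))}\le C_\rho\|v,h\|_{L^s(B^+_{8\rho}(x_0))}.
\]
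Moreover, $\fa(v,\Phi)=\int h\cdot\Phi$ for all solenoidal $\Phi\in\cV^{s'}$ supported in $B_{\rho/8}(x_0)$.
\end{lem}

\begin{proof}
Let $g_0\in L^\infty(D)$ and $\phi=A^{-1}\PP g_0$. The divergence maps $\cV^s(D)$ onto the mean zero functions in $L^s$. So there is a mean zero pressure $\psi$ such that Lemma \ref{L:loc} applies, for every exponent, with force $g_0-\mu\phi$. Furthermore,
\[
\|\phi\|_{W^{1,s'}}+\|\psi\|_{L^{s'}}\lec\|g_0\|_{(\cV^s(D))'} .
\]
The resulting test triple gives
\[
\Big|\int\chi v\cdot g_0\Big|=\Big|\int h\cdot(\chi\phi+b)-\int v\cdot(e-\mu\chi\phi)\Big|\le C_\rho\|v,h\|_{L^s}\|g_0\|_{(\cV^s(D))'} .
\]
Since $L^\infty$ is dense in $(\cV^s(D))'$, it follows that $\chi v\in\cV^s(D)$, with the stated bound.

For the last claim, choose $g_l\in L^\infty$ with $\phi_l=A^{-1}\PP g_l\to\Phi$ in $V^{s'}$. Apply Lemma \ref{L:loc} with $\rho/8$ in place of $\rho$. Then $\phi_l\otimes\nabla\chi\to0$ in $W^{1,s'}$, so $\Phi_l=\chi\phi_l+b_l\to\Phi$ in $W^{1,s'}$. By \eqref{triple}, $\fa(v,\Phi_l)=\int h\cdot\Phi_l$. Let $l\to\infty$.
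\end{proof}

Call $u$ a \emph{regular solution} on a compact interval $J$ if, for every $s$, $u\in C^\infty(J;\cV^s(G_{R_0}))$, $\div u=0$, and
\begin{equation}\label{reg}
\int\pd_tu\cdot\Phi+\fa(u,\Phi)=0
\end{equation}
for all solenoidal $\Phi\in\cV^{s'}$ that vanish near $\pd B_{R_0}(x_*)$.

Let $u$ be a solution as in Theorems \ref{T1}--\ref{T3}. Lemma \ref{L:force} provides a local solution $u^f$ with the same force, and bounds all the relevant norms of $u^f$ by the norms of the force. So $u^0=u-u^f$ is a very weak solution with zero force near $x_*$. Let $u^0_\ep$ be its mollification in time, with a kernel supported in $(0,\ep)$, $\ep<\frac18$.

Each $v=\pd_t^lu^0_\ep(t)$ satisfies the hypothesis of Lemma \ref{L:stat} with $h=-\pd_t^{l+1}u_\ep^0(t)$. We alternate that lemma with the Sobolev embedding, a number of times that depends only on $d$. After decreasing $R_0$, we find that $u_\ep^0$ is a regular solution on $[-\frac78,0]$. By (F2), mollification does not increase the time norms in our theorems. By weak compactness and a finite covering of $\overline{B^+_{1/2}}$, it therefore suffices to prove the estimates for regular solutions, in a neighborhood of $x_*$.

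\subsection{The localized equation}
Recall that $G=B^+_{7\rho}(x_0)$. For solenoidal $v\in\cV^s(G)$, define $\cK v\in(X_2^{s'})'$ by
\[
\langle\cK v,\varphi\rangle=\int Lv\cdot A\varphi-\fa(v,T\varphi).
\]
If $u$ is a regular solution and $U=Lu$, then \eqref{reg} with $\Phi=T\varphi$ gives
\begin{equation}\label{Ueq}
\pd_tU+AU=\cK u .
\end{equation}

\begin{lem}\label{L:ker}
Let $v\in\cV^s(G)$ be solenoidal.
\begin{enumerate}
\item[(a)] For $0<\delta\le1$ we have $Lv-\chi v=y_1+y_2$, where $y_1=0$ if $\beta=1$, and
\[
\delta^{-\frac1{2s}}\|y_1\|_{L^s}+\delta^{\frac12}\|y_2\|_{W^{1,s}}\lec\rho^{-N}\|v\|_{L^s(G)} .
\]
\item[(b)] For $0<\tau\le1$ and $0\le j\le3$,
\begin{equation}\label{ker}
\|e^{-\tau A}\cK v,\ e^{-\tau A}Lv\|_{X_j^s}\lec\rho^{-N}\tau^{-1-\frac{j-\beta}2+\frac1{2s}}\|v\|_{W^{\beta,s}(G)} .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $b_v=\cR^*(\nabla\chi\cdot v)$. Since $\chi v+b_v\in L^s_\sigma(D)$, we have
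\[
Lv-\chi v=b_v+\PP\big((\cR v)\nabla\chi-b_v\big).
\]
By \eqref{R}, both $b_v$ and $(\cR v)\nabla\chi$ are bounded in $W^{1,s}$ by $C\rho^{-N}\|v\|_{L^s}$. If $\beta=1$, use the boundedness of $\PP$ on $W^{1,s}$. If $\beta=0$, use Lemma \ref{L:layer} with parameter $\delta^{1/2}$.

(b) The bound for $Lv$ follows from \eqref{semi}. For $\cK v$, the semigroup property reduces the claim to $j=0$. We estimate $\langle\cK v,\varphi\rangle$ for $\varphi=e^{-\tau A}g$, where $g\in X_0^{s'}$ has norm one.

\smallskip\noindent$\bullet$ Case 1: $\beta=0$.
Let $\psi$ be the mean zero pressure with $-\Delta\varphi+\nabla\psi=A\varphi$. Lemma \ref{L:loc} gives $\fa(v,T\varphi)=\int v\cdot(\chi A\varphi+e)$. Therefore
\[
\langle\cK v,\varphi\rangle=\int(\cR v)\nabla\chi\cdot A\varphi-\int v\cdot e .
\]
For $w\in W^{1,s}(D)$, take $w_\delta$ from Lemma \ref{L:layer} with $\delta=\tau^{1/2}$. By \eqref{semi},
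\begin{equation}\label{wA}
\Big|\int w\cdot A\varphi\Big|\le\Big|\int(\PP w-w_\delta)\cdot A\varphi\Big|+|\fa(w_\delta,\varphi)|\lec\tau^{-1+\frac1{2s}}\|w\|_{W^{1,s}} .
\end{equation}
This bounds the first term. For $w\in W_0^{1,s}$ we have $\int\psi\div w=\fa(w,\varphi)-\int w\cdot A\varphi$. So \eqref{wA} also gives $\|\psi\|_{L^{s'}}\lec\tau^{-1+\frac1{2s}}$; compare the pressure estimates in \cite{To}. Thus $\|e\|_{L^{s'}}\lec\rho^{-N}\tau^{-1+\frac1{2s}}$, which bounds the second term.

\smallskip\noindent$\bullet$ Case 2: $\beta=1$.
By (a), $Lv\in V^s$. The projection does not change the vorticity, so
\[
\omega(Lv)=\chi\omega(v)+\Xi,\qquad\Xi=\nabla\chi\wedge(v-\nabla\cR v).
\]
The field $b=\cR^*(\nabla\chi\cdot\varphi)$ vanishes on $\pd D$. By \eqref{hodge},
\begin{align*}
\langle\cK v,\varphi\rangle={}&\frac12\int\Xi:\omega(\varphi)-\frac12\int\omega(v):\big(\nabla\chi\wedge\varphi+\omega(b)\big)\\
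&+\int_{\pd D}M(Lv-\chi v)\cdot\varphi+\mu\int Lv\cdot\varphi .
\end{align*}
By \eqref{R}, $\|\Xi\|_{W^{1,s}}\lec\rho^{-N}\|v\|_{W^{1,s}}$ and $\|b\|_{W^{1,s'}}\lec\rho^{-N}\|\varphi\|_{L^{s'}}$. We integrate the first term by parts and obtain
\[
|\langle\cK v,\varphi\rangle|\lec\rho^{-N}\|v\|_{W^{1,s}(G)}\big(\|\varphi\|_{L^{s'}(D)}+\|\varphi\|_{L^{s'}(\pd D)}\big).
\]
Finally, $\|\varphi\|_{L^{s'}(\pd D)}\lec\|\varphi\|_{L^{s'}}^{1/s}\|\varphi\|_{W^{1,s'}}^{1/s'}\lec\tau^{-\frac12+\frac1{2s}}$.
\end{proof}

\subsection{An estimate that is pointwise in time}
Let $Y_*=W^{-m,2}(G_{R_0})$.

\begin{prop}\label{P:point}
For every $s$ there is a finite measure $\nu\ge0$ on $[0,\frac18]$ such that every regular solution on $[t-\frac18,t]$ satisfies
\begin{equation}\label{point}
\|u(t)\|_{W^{\beta,s}(G_{R_0/4})}\le\int\|u(t-\tau)\|_{Y_*}\,d\nu(\tau).
\end{equation}
\end{prop}

\begin{proof}
\textbf{\textit{Step 1:}} An estimate on small balls.
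Let $0<\delta\le\rho/12$. By \eqref{Ueq},
\[
U(t)=\int_0^\delta\Big(1-\frac\tau\delta\Big)e^{-\tau A}\cK u(t-\tau)\,d\tau+\frac1\delta\int_0^\delta e^{-\tau A}U(t-\tau)\,d\tau .
\]
Subtract $y_1$ from the first integral and $y_2$ from the second, with $y_1,y_2$ from Lemma \ref{L:ker}(a). This gives $\chi u(t)=w_1+w_2$. Let $\varpi$ be the average of three probability measures on $[0,\delta]$: the Dirac mass at $0$, and the normalizations of $\tau^{-1+\frac1{2s}}d\tau$ and $\tau^{-\frac12}d\tau$. By \eqref{ker} with $j=\beta$ and by \eqref{semi},
\begin{align*}
\|w_1\|_{W^{\beta,s}}&\lec\rho^{-N}\delta^{\frac1{2s}}\,\big(\varpi*\|u\|_{W^{\beta,s}(G)}\big)(t),\\
\|w_2\|_{W^{1,s}}&\lec\rho^{-N}\delta^{-\frac12}\,\big(\varpi*\|u\|_{L^s(G)}\big)(t).
\end{align*}

Let $\cM_\delta w(x)=\int w(x+\delta z)\eta(z)\,dz$, where $\eta\in C_c^\infty(B_1(5e_d))$ and $\int\eta=1$. This mollifier only uses values inside $\Omega$, within distance $6\delta$ of $x$. It is bounded on $L^s$. With the norms on the right taken over a ball larger by $6\delta$, it satisfies
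\[
\|w-\cM_\delta w\|_{L^s}\lec\delta\|\nabla w\|_{L^s},\qquad\|\cM_\delta w\|_{L^\infty}\lec\delta^{-N}\|w\|_{W^{-m,2}} .
\]
If $\beta=0$, write $u=\cM_\delta u+(1-\cM_\delta)(w_1+w_2)$ on $B^+_{\rho/2}(x_0)$. If $\beta=1$, insert
\[
\|u\|_{L^s(G)}\lec\delta\|u\|_{W^{1,s}(B^+_{8\rho}(x_0))}+\delta^{-N}\|u\|_{Y_*}
\]
into the bound for $w_2$. In both cases, since $\delta^{1/2}\le\delta^{1/(2s)}$,
\begin{equation}\label{step}
\|u\|_{W^{\beta,s}(B^+_{\rho/2}(x_0))}\lec\rho^{-N}\varpi*\Big(\delta^{\frac1{2s}}\|u\|_{W^{\beta,s}(B^+_{8\rho}(x_0))}+\delta^{-N}\|u\|_{Y_*}\Big).
\end{equation}

\textbf{\textit{Step 2:}} Iteration.
For $l\ge0$ let $r_l=R_0(\frac12-2^{-l-2})$, $\rho_l=(r_{l+1}-r_l)/8$ and $E_l(t)=\|u(t)\|_{W^{\beta,s}(G_{r_l})}$. Cover $G_{r_l}$ by $O(\rho_l^{-d})$ balls of radius $\rho_l/2$ centered in $\overline{G_{r_l}}$, and sum \eqref{step}. Enlarge $N\ge1$ to account for the number of balls, and take $\delta_l=\kappa\rho_l^{2sN}$. We obtain
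\[
E_l\le\varpi_l*\big(C\kappa^{\frac1{2s}}E_{l+1}+C_\kappa2^{lN_1}\|u\|_{Y_*}\big),
\]
where $C$ and $N_1$ do not depend on $\kappa$ or $l$. Choose $\kappa$ so small that $C\kappa^{1/(2s)}\le2^{-N_1-1}$, $\delta_l\le\rho_l/12$ and $\sum\delta_l\le\frac18$. The $E_l$ are uniformly bounded because $u$ is regular. Iterating gives \eqref{point} with $\nu=C_\kappa\sum_l2^{-l}\varpi_0*\dots*\varpi_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\beta=1$ and $s=q$ in \eqref{point}, and apply Young's inequality in time. This proves \eqref{e4} near $x_*$ for regular solutions, which suffices.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}\label{s4}

Let $k-\beta\in\{1,2\}$, so that $0<\sigma_k(s)<1$ for every $s$. Let $u$ be a regular solution on $[-\frac78,0]$. We take $x_0=x_*$ and $\rho=R_0/32$, and prove that
\begin{equation}\label{goal}
\|u\|_{L^r((-\frac12,0);W^{k,q}(G_{\rho/16}))}\lec\|u\|_{F^{\sigma_k}_{r,q}((-\frac78,0);Y_*)} .
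\end{equation}
By the reduction in Section \ref{s3}, this gives \eqref{e1}, \eqref{e2} and \eqref{e5}. Fix exponents $1<q_0<q<q_1<\infty$.

\smallskip
\textbf{\textit{Step 1:}} Improving the spatial norm.
The differences $u-u(\cdot-h)$ are regular solutions. Apply \eqref{point} to them, with $s=q_1$, and average in $h$. For $t>-\frac34$, the quantity $d_ju(t)$ measured in $W^{\beta,q_1}(G)$ is then at most $(\nu*d_ju)(t)$, with $d_j u$ measured in $Y_*$. By Minkowski's inequality,
\begin{equation}\label{transfer}
\|u\|_{F^{\sigma_k}_{r,q}((-\frac34,0);W^{\beta,q_1}(G))}\lec\|u\|_{F^{\sigma_k}_{r,q}((-\frac78,0);Y_*)} .
\end{equation}

\textbf{\textit{Step 2:}} The boundary layer.
Let $\zeta(t)$ be smooth, with $\zeta=0$ for $t\le-\frac58$ and $\zeta=1$ for $t\ge-\frac12$. Put $w=(\zeta u,\zeta'u)$, extended by zero to the left. By \eqref{Ueq},
\[
(\pd_t+A)(\zeta U)=\cF,\qquad\cF=\cK(\zeta u)+L(\zeta'u).
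\]
Hence $\zeta U(t)=\int_0^1e^{-\tau A}\cF(t-\tau)\,d\tau$ for $t\in I$. Define
\[
Z=-A^{-1}\pd_t(\zeta U)=\zeta U-A^{-1}\cF .
\]
Since $\int_0^1e^{-\tau A}d\tau=A^{-1}(1-e^{-A})$, we have
\[
Z(t)=\sum_{j\ge0}Z_j(t)-A^{-1}e^{-A}\cF(t),\qquad
Z_j(t)=\int_{2^{-j-1}}^{2^{-j}}e^{-\tau A}\big(\cF(t-\tau)-\cF(t)\big)\,d\tau .
\]
Measure $d_jw$ in $W^{\beta,q_1}(G)$. By \eqref{ker} and $X_k^s\subset W^{k,s}(D)$,
\[
\|Z_j(t)\|_{W^{k,s}}\lec2^{-\frac j{2s}}\,2^{\frac{j(k-\beta)}2}d_jw(t),\qquad s=q_0,q_1 .
\]
Apply Lemma \ref{L:sum} to each derivative of order at most $k$. We get
\[
\|Z(t)\|_{W^{k,q}(D)}\lec\big\|(2^{j\sigma_k}d_jw(t))_j\big\|_{\ell^q}+\|w(t)\|_{W^{\beta,q_1}(G)} .
\]
By (F3) and \eqref{transfer}, the norm of $Z$ in $L^r(I;W^{k,q}(D))$ is bounded by the right side of \eqref{goal}.

\smallskip
\textbf{\textit{Step 3:}} The remainder is stationary.
Let $t>-\frac12$, and let $\Phi\in V^{q'}$ be supported in $B_\rho(x_*)$. Then $T\Phi=\Phi$, so
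\[
\fa(Z,\Phi)+\mu\int Z\cdot\Phi=-\int\pd_tU\cdot\Phi=-\int\pd_tu\cdot\Phi=\fa(u,\Phi).
\]
Thus $(u-Z)(t)$ is a stationary weak solution in $G_\rho$ with force $\mu Z(t)$. By Lemma \ref{L:stat}, followed by \eqref{ell} if $k\ge2$,
\[
\|(u-Z)(t)\|_{W^{k,q}(G_{\rho/16})}\lec\|u(t)\|_{L^q(G)}+\|Z(t)\|_{W^{k,q}(D)} .
\]
Together with \eqref{transfer} and Step 2, this proves \eqref{goal}.

\smallskip
\textbf{\textit{Step 4:}} Time derivative and pressure.
Since $\pd_tu$ is also a regular solution, \eqref{point} bounds it in $L^r_tW^{\beta,q}_x$ by $\|\pd_tu\|_{L^r_tY_*}$. By (F1), $W^{1,r}\subset F^{\sigma_k}_{r,q}$, so \eqref{goal} applies as well. After adding $u^f$ back, we read off the pressure from $\nabla p=f+\Delta u-\pd_tu$. This proves \eqref{e3} and \eqref{e6}. \qed

\smallskip
The same proofs apply to any two concentric balls, and to any two nested time intervals with the same right end and different left ends. We use this freely below.

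\section{Proof of Theorems \ref{T4}--\ref{T6}}\label{s5}

Assume $(H_k)$ at $x_*$. We write $\bar u$ for the extension of $u$ by zero outside $\Omega$. It is solenoidal across $\Gamma$.

\subsection{Time regularity of the vorticity}

\begin{lem}\label{L:vort}
Let $u\in L^r(J;W^{k,q}(G_R))$ be a very weak solution with zero force. Then, for small $R'>0$,
\[
\omega(\bar u)\in F^{\sigma_k}_{r,q}\big(J;W^{-m,2}(B_{R'}(x_*))\big).
\]
\end{lem}

\begin{proof}
By time mollification and Lemma \ref{L:stat}, $u$ satisfies the boundary condition in the sense of traces. Each component $w$ of $\omega=\omega(u)$ solves the heat equation and lies in $L^r(J;W^{k-1,q}(G_R))$. For $\psi\in C_c^\infty(B_{R'}(x_*))$ with $\|\psi\|_{W^{m,2}}\le1$, we have $\|\psi\|_{C^2}\lec1$ and
\[
\langle\omega(\bar u),\psi\rangle=\int_\Omega\omega\psi-\int_\Gamma(n\wedge u)\psi .
\]
The last term vanishes if $\beta=0$. If $\beta=1$, the Navier condition reads $n_i\omega_{ij}+(Mu)_j=0$, and $M$ has a Lipschitz inverse on tangent vectors near $x_*$. So it suffices to treat the quantities
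\[
\ell(t)=\int_\Omega w\psi\,dx\qquad\text{and, if $\beta=1$,}\qquad\ell(t)=\int w(x',\gamma(x'),t)\,\xi(x')\,dx',
\]
uniformly in $\psi$. Here $\xi$ has small support and bounded Lipschitz norm.

Let $y=x_d-\gamma(x')$, and $\delta=\delta_j=c\,2^{-j/2}$ with $c$ small. Set
\[
E_j(t)=\sum_{i\le k-1}\int_{G_R\cap\{y<\delta\}}|\nabla^iw|\,dx,\qquad
e_j(t)=\delta^{-1/q'}E_j(t)+\delta^{2-2\sigma_k}\|w(t)\|_{W^{k-1,q}} .
\]
H\"older's inequality in $x'$ and Hardy's inequality in $y$ give $\|(e_j(t))\|_{\ell^q}\lec\|w(t)\|_{W^{k-1,q}}$. We construct $\ell_j$ with
\begin{equation}\label{split}
|\ell-\ell_j|+\delta^2|\ell_j'|\lec\delta^{k-\beta-1}E_j+\delta^2\|w\|_{W^{k-1,q}}=\delta^{2\sigma_k}e_j .
\end{equation}
Fix a smooth function $\eta$ that vanishes near $0$, equals $1$ on $[1,\infty)$, and satisfies $\int_0^1(1-\eta)=0$. Then $\int\eta'=1$ and $\int y\eta'(y)\,dy=0$. In each case we compute $\ell_j'$ from $\pd_tw=\Delta w$.

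\smallskip\noindent$\bullet$ Volume term, $k=1$.
Let $\ell_j=\int w\psi\eta_\delta$, where $\eta_\delta$ is a smooth cut-off that vanishes near $\Gamma$, equals $1$ for $y\ge\delta$, and has $|\nabla^i\eta_\delta|\lec\delta^{-i}$. Then $|\ell-\ell_j|\lec E_j$. Two integrations by parts give $|\ell_j'|\lec\delta^{-2}E_j+\|w\|_{L^1}$.

\smallskip\noindent$\bullet$ Volume term, $k\ge2$.
Let $\ell_j=\int w\psi\,\eta(y/\delta)$. The moment condition lets us subtract the boundary value of $w\psi$, so $|\ell-\ell_j|\lec\delta E_j$. One integration by parts gives $|\ell_j'|\lec\delta^{-1}E_j+\|\nabla w\|_{L^1}$. This suffices because $k-\beta-1\le1$.

\smallskip\noindent$\bullet$ Boundary term, $k=2,3$.
Let $\ell_j=\delta^{-1}\int w\,\xi\,\eta'(y/\delta)\,dx$. Taylor's formula in $y$ gives $|\ell-\ell_j|\lec\delta^{k-2}E_j$. We also have $|\ell_j'|\lec\delta^{k-4}E_j$, after one integration by parts if $k=2$, and directly if $k=3$.

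\smallskip
This proves \eqref{split}. For $t-2^{-j}<t'<t$ it follows that
\[
\|\omega(\bar u)(t)-\omega(\bar u)(t')\|_{W^{-m,2}}\lec2^{-j\sigma_k}\Big(e_j(t)+e_j(t')+2^j\int_{t'}^te_j\Big),
\]
where $e_j$ is now summed over the components of $\omega$. Hence $2^{j\sigma_k}d_j\omega(\bar u)$ is bounded by a constant times the Hardy--Littlewood maximal function of $e_j$. The Fefferman--Stein inequality \cite{FS} in $L^r(\ell^q)$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
\textbf{\textit{Step 1:}} Unique continuation.
By Lemma \ref{L:force} we may assume that the force is zero. We have $\Delta\bar u_j=\pd_i\omega(\bar u)_{ij}$. Let $\chi_1\in C_c^\infty(B_{R'}(x_*))$ equal $1$ on $B_{R'/2}(x_*)$, and let $v_j$ be the Newtonian potential of $\pd_i(\chi_1\omega(\bar u)_{ij})$. By Lemma \ref{L:vort},
\[
v\in F^{\sigma_k}_{r,q}\big(J;W^{-m,2}(B_{R'}(x_*))\big).
\]
The field $H=\bar u-v$ is harmonic in $B_{R'/2}(x_*)$ and lies in $L^r(J;W^{-m,2})$.

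Let $z=x_*-2\rho e_d$ and $R_2=R'/4$, with $\rho$ small. The ball $B_{3\rho/2}(z)$ lies outside $\Omega$, so $H=-v$ there. Interior estimates for harmonic functions give
\[
H\in F^{\sigma_k}_{r,q}\big(J;L^2(B_\rho(z))\big)\cap L^r\big(J;L^2(B_{R_2}(z))\big).
\]
Every harmonic function $h$ satisfies the three spheres inequality
\[
\|h\|_{L^2(B_{3\rho}(z))}\le\|h\|_{L^2(B_\rho(z))}^{\lambda}\|h\|_{L^2(B_{R_2}(z))}^{1-\lambda},\qquad\lambda=\frac{\log(R_2/3\rho)}{\log(R_2/\rho)} ,
\]
as one sees by expanding $h$ in spherical harmonics. Apply it to $H(t)-H(t')$ and use H\"older's inequality. With $d_j$ measured in $L^2(B_{3\rho}(z))$, we obtain $\|d_jH\|_{L^r}\lec2^{-j\lambda\sigma_k}$. Now $\lambda\to1$ as $\rho\to0$, and $B_\rho(x_*)\subset B_{3\rho}(z)$. Choose $\rho$ with $\lambda\sigma_k>\sigma$. Then (F1) gives the claim for $u=v+H$.

\smallskip
\textbf{\textit{Step 2:}} Failure at $\sigma=\sigma_k$.
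Let $\Omega=\{x_2>0\}$ and $x_*=0$, with $\alpha>0$ in the Navier case. For $l\ge1$ put $\lambda_l=2^{l^2}$ and $\kappa_l=(l^2+i\lambda_l)^{1/2}$, with $\operatorname{Re}\kappa_l>0$. Define
\begin{gather*}
h_l(y)=l^{-1}\sinh ly-c_l\big(\cosh ly-e^{-\kappa_ly}\big),\qquad
c_l=\begin{cases}1/\kappa_l,&\beta=0,\\ \alpha/(i\lambda_l+\alpha\kappa_l),&\beta=1,\end{cases}\\
v^{(l)}=e^{i\lambda_lt+ilx_1}\big(h_l'(x_2),\,-il\,h_l(x_2),\,0,\dots,0\big).
\end{gather*}
The field $v^{(l)}$ is solenoidal and its vorticity is caloric. Also $h_l(0)=0$, and $h_l'(0)=0$ or $h_l''(0)=\alpha h_l'(0)$, respectively. So $v^{(l)}$ is a complex valued solution with zero force. It satisfies
\[
\|v^{(l)}(t)\|_{W^{k,q}(B_1^+)}\lec l^ke^l+|c_l||\kappa_l|^{k+1-1/q}\lec\lambda_l^{\sigma_k}.
\]
Hence $u=\sum_ll^{-2}\lambda_l^{-\sigma_k}v^{(l)}$ lies in $L^\infty(I;W^{k,q}(B_1^+))$.

Suppose that $u\in F^{\sigma_k}_{r,q}(J;W^{-m,2}(B_\rho^+))$. Take nonzero functions $0\le\zeta\in C_c^\infty(J)$ and $0\le\psi\in C_c^\infty(B_\rho\cap\{x_2>\rho/2\})$, and let
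\[
P_l=\iint u_1\,\zeta(t)\psi(x)e^{-i\lambda_lt-ilx_1}\,dx\,dt .
\]
The bound $\|d_j(\zeta u)\|_{L^1}\lec2^{-j\sigma_k}$, with $2^{-j}\lambda_l\in[4,8)$, shows that the Fourier transform of $\zeta u$ at $\lambda_l$ is $O(\lambda_l^{-\sigma_k})$ in $W^{-m,2}$. So $|P_l|\lec l^m\lambda_l^{-\sigma_k}$.

On the other hand, $h_l'=(1+o(1))\cosh lx_2$ on the support of $\psi$. Thus the $l$-th term of $u$ contributes at least $c\,l^{-2}\lambda_l^{-\sigma_k}e^{l\rho/2}$ to $|P_l|$. The other terms contribute $O(\lambda_l^{-1})$ in total, because their frequencies differ from $\lambda_l$ by at least $\lambda_l/2$. This is a contradiction for large $l$. So the real or the imaginary part of $u$ is the required example. \qed

\subsection{Proof of Theorem \ref{T5}}
Choose a closed ball $B\subset D$ and a field $w\in C_c^\infty(B)$ with $\int w\ne0$. Choose $R\le R_0$ with $B_R(x_*)\cap B=\emptyset$. Let $A_0=A-\mu$. The field $\int_0^\infty e^{-\tau A_0}\PP w\,a(t-\tau)\,d\tau$ solves the Stokes problem in $D$ with force $a(t)w$, which vanishes in $G_R$. For $t\in I$ its time derivative is
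\[
u_a(t)=a(t)\PP w-\int_0^{1/8}A_0e^{-\tau A_0}\PP w\,a(t-\tau)\,d\tau .
\]
We have $\|A_0e^{-\tau A_0}\PP w\|_{L^s}\lec\tau^{-1+\frac1{2s}}$. This follows from \eqref{wA} if $\beta=0$, and from $\PP w\in V^s$, \eqref{semi} and duality if $\beta=1$. So $u_a$ has the stated form and is a very weak solution with zero force in $G_R\times I$. If $a\in F^{\sigma_k}_{r,q}(I)$, then (F2) and Theorem \ref{T1} or \ref{T3} give the regularity of $u_a$.

For the converse, we first claim that $\omega(\overline{\PP w})$ does not vanish in any ball centered at $x_*$. Otherwise $\overline{\PP w}$ is harmonic in that ball and zero outside $\Omega$, so it is zero in the ball. Write $\PP w=w-\nabla\phi$. The function $\phi$ is harmonic in the connected set $D\setminus B$, so it is constant there. Then $\int_D\nabla\phi=0$. Since also $\int_D\PP w=0$, we get $\int w=0$, a contradiction.

Now suppose that $\nabla^ku_a\in L^{q,r}(G_\rho\times I)$, and take $R'$ from Lemma \ref{L:vort}. Test a suitable component of $\omega(\bar u_a)$ against a suitable $\psi\in C_c^\infty(B_{R'}(x_*))$. We get
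\[
\ell=c\,a+\kappa*a\in F^{\sigma_k}_{r,q}(I),\qquad c\ne0,\quad\kappa\in L^1(0,\tfrac18).
\]
This Volterra equation is inverted by a Neumann series in $L^1(e^{-\Lambda\tau}d\tau)$, with $\Lambda$ large. Thus $a=c^{-1}\ell+\kappa_1*\ell$ on $I$, with $\kappa_1\in L^1(0,\frac18)$. Since $a$ vanishes for $t<-\frac18$, (F2) and (F3) give $a\in F^{\sigma_k}_{r,q}(I)$. \qed

\subsection{Proof of Theorem \ref{T6}}
We shrink the cylinder as needed. The tensor $\FF=-u\otimes u$ is bounded, so it is admissible in \eqref{e1} and \eqref{e4}. Once $\nabla u\in L^{q_1,r}$, the force can be rewritten as $f=-u\cdot\nabla u\in L^{q_1,r}$, $\FF=0$, because $u\cdot n=0$. If $k=3$, Theorem \ref{T2} gives $\nabla u\in L^{2q_1,2r}$. So $\nabla f\in L^{q_1,r}$ whenever $\nabla^2u\in L^{q_1,r}$.

Assume (b), and choose $q_1>q$ with $\sigma_k(q_1)<\sigma$. By (F1) and the preceding remarks, we can apply the estimates for $\nabla u,\dots,\nabla^ku$ in turn, with exponents $(q_1,r)$. This gives (a). Assume (a). The same remarks show that Theorem \ref{T4} applies with exponents $(q_1,r)$. Since $\sigma_k(q_1)>\sigma_k(q)$, (F1) gives (b). \qed

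\section{Auxiliary lemmas}\label{s6}

We use the Bogovskii operator $\cB$ of a bounded Lipschitz domain. It is a right inverse of the divergence on functionals that annihilate constants, and it is bounded from $L^s$ to $W_0^{1,s}$ and from $(W^{1,s'})'$ to $L^s$ \cite{GHH}.

\begin{lem}[Boundary layer corrector]\label{L:layer}
Let $\pd D\in C^1$, $w\in W^{1,s}(D)$ and $0<\delta\le1$. There is a solenoidal $w_\delta\in W_0^{1,s}(D)$ with
\[
\|\PP w-w_\delta\|_{L^s}+\delta\|w_\delta\|_{W^{1,s}}\lec\delta^{1/s}\|w\|_{W^{1,s}} .
\]
\end{lem}

\begin{proof}
Assume $\|w\|_{W^{1,s}}=1$, and let $v=\PP w$. Extend $w$ to $\R^d$ and subtract the gradient of the Newtonian potential of its divergence. This gives a divergence free field $w_1\in W^{1,s}(D)$. Then $v=w_1-\nabla\phi$, where $\phi$ is harmonic and $\pd_n\phi=w_1\cdot n$. On a $C^1$ domain, the nontangential maximal function of $\nabla\phi$ is bounded in $L^s(\pd D)$ by $C\|\pd_n\phi\|_{L^s(\pd D)}$ \cite{FJR,HMT}. Let $D_\delta=\{x\in D:\operatorname{dist}(x,\pd D)<\delta\}$. Using also the interior estimate for $\nabla^2\phi$, we obtain
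\[
\|v\|_{L^s(D_\delta)}\lec\delta^{1/s},\qquad\|v\|_{W^{1,s}(D\setminus D_{\delta/2})}\lec\delta^{-1+1/s}.
\]
Let $\eta=0$ on $D_{\delta/2}$ and $\eta=1$ outside $D_\delta$, with $|\nabla\eta|\lec\delta^{-1}$. Put $\vartheta=\nabla\eta\cdot v$. Then $\|\vartheta\|_{L^s}\lec\delta^{-1+1/s}$. Since $v\in L^s_\sigma$, we have $\int\vartheta\psi=\int(1-\eta)v\cdot\nabla\psi$ for $\psi\in W^{1,s'}$. Hence $\int\vartheta=0$ and $\|\vartheta\|_{(W^{1,s'})'}\lec\delta^{1/s}$. Take $w_\delta=\eta v-\cB\vartheta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:A} for $\beta=1$]
Let $\mathcal W^s$ be a family of closed subspaces of $W^{1,s}(D)$. Call a bilinear form on this family \emph{admissible} if, for every $s$, two conditions hold. First, after a large shift, its operator $\mathcal W^s\to(\mathcal W^{s'})'$ is an isomorphism and has maximal regularity in $(\mathcal W^{s'})'$. Second, $[(\mathcal W^{s'})',\mathcal W^s]_{1/2}$ is the closure of $\mathcal W^s$ in $L^s$.

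The form $\int\nabla v\cdot\nabla\phi$ is admissible on $W^{1,s}$ and on $W_0^{1,s}$. Indeed, the shifted Neumann and Dirichlet Laplacians have a bounded $H^\infty$-calculus, and these spaces are the domains of their square roots; see \cite{KKW,KW}. Two operations preserve admissibility.
\begin{enumerate}
\item[(1)] Adding lower order terms or boundary terms with bounded coefficients. Their operators $\mathcal W^s\to(\mathcal W^{s'})'$ are compact, so they have relative bound zero, and the perturbation theorem for maximal regularity applies \cite{KW}.
\item[(2)] Restricting to the range of an $L^2$-symmetric projection that is bounded on $\mathcal W^s$ and $L^s$ for all $s$, and for which the form is block diagonal. Such a projection commutes with the operator.
\end{enumerate}

Let $\tilde n$ be a Lipschitz unit extension of $n$ to a collar of $\pd D$. Let $\vartheta$ be a Lipschitz function equal to $0$ on $\pd D$ and to $\pi/2$ outside a smaller collar. The matrix field
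\[
\mathcal Jv=\big(v-(1-\sin\vartheta)(v\cdot\tilde n)\tilde n,\ (v\cdot\tilde n)\cos\vartheta\big)\in\R^{d+1}
\]
is Lipschitz and satisfies $\mathcal J^T\mathcal J=1$. It maps $\cV^s(D)$ into $\mathcal W^s=(W^{1,s})^d\times W_0^{1,s}$, and $\mathcal J^T$ maps $\mathcal W^s$ into $\cV^s(D)$. With $E=\mathcal J\mathcal J^T$, the form
\[
\int\nabla Ev:\nabla E\phi+\int\nabla(1-E)v:\nabla(1-E)\phi
\]
differs from $\int\nabla v:\nabla\phi$ by lower order terms. So it is admissible on $\mathcal W^s$ by (1), and on $E\mathcal W^s=\mathcal J\cV^s$ by (2). Pulling back by $\mathcal J$ and using (1), we see that $\int\nabla v:\nabla\phi$ is admissible on $\cV^s(D)$.

By \eqref{gaff} and (1), the form $\frac12\int\omega(v):\omega(\phi)+\int\div v\div\phi$ is admissible on $\cV^s(D)$ as well. It is block diagonal for $\PP$, so it is admissible on $V^s$. By \eqref{hodge} and (1), so is $\fa$.

Choose $\mu$ so that $A$ is coercive on $V^2$. For every $s$, $A$ is Fredholm of index zero. It is injective for $s\ge2$, hence an isomorphism for all $s$ by duality. Maximal regularity and analyticity pass from $X_{-1}^s$ to $X_1^s$ by similarity, and to $X_0^s=[X^s_{-1},X^s_1]_{1/2}$ by interpolation. Interpolation also gives \eqref{semi} for $j=1$. The remaining cases follow from analyticity.
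\end{proof}

\begin{lem}[Removal of the force]\label{L:force}
Let $k,\Gamma,\alpha,f,\FF$ be as in \eqref{e1}, \eqref{e2}, \eqref{e4} or \eqref{e5}. For small $R$ there is a very weak solution $u^f$ in $G_R\times I$ for which the following norms are bounded by the norms of the force in that estimate:
\begin{gather*}
\|u^f\|_{L^r(I;W^{k,q}(G_R))},\qquad\|u^f\|_{F^{\sigma_k}_{r,q}(I;L^q(G_R))}\quad\text{if }k>\beta,\\
\|\pd_tu^f\|_{L^r(I;W^{k-2,q}(G_R))}\quad\text{if }k\ge2 .
\end{gather*}
\end{lem}

\begin{proof}
The functional $\phi\mapsto\int(f\cdot\phi-\FF:\nabla\phi)$ lies in $L^r(I;X^q_{k-2})$; for $k=1$ this is the Sobolev embedding. Unless $\beta=0$ and $k=1$, we solve the problem in $D$ with zero initial value, and conclude by Lemma \ref{L:A}, \eqref{ell} and (F1).

Let $\beta=0$, $k=1$ and $\Gamma\in C^1$. We use a perturbation argument related to those in \cite{GS,Li}. Let $D_0$ be a smooth bounded domain that agrees with $\R^d_+$ in $B_2$, and let $A$, $X_j=X_j^q$ now refer to $D_0$. There $A$ is invertible, has bounded imaginary powers, and $D(A^{1/2})=X_1$ \cite{Gi,GiS}. By maximal regularity and the mixed derivative theorem \cite[Chapter 4]{PS},
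\begin{equation}\label{iso}
\pd_t+A:\ H^{\frac12,r}(\R;X_0)\cap L^r(\R;X_1)\longrightarrow H^{-\frac12,r}(\R;X_0)+L^r(\R;X_{-1})
\end{equation}
is an isomorphism. This already covers interior points $x_*$.

Let $x_*\in\Gamma$ and $\ep>0$. After a rigid motion and a dilation, $\Omega$ agrees near $x_*=0$ with $D_1=\Theta(D_0)$, where $\Theta(x)=x+\eta(x)\gamma(x')e_d$, $\eta$ is a cut-off, and $|\nabla\Theta-1|\le\ep$. Let $\mathcal C=(\det\nabla\Theta)(\nabla\Theta)^{-1}$. Then $\div(\mathcal Cv)=(\det\nabla\Theta)\,[\div(v\circ\Theta^{-1})]\circ\Theta$. Define
\[
\mathcal Nv=\cB\div\big((\mathcal C-1)v\big),
\]
where the divergence is viewed as an element of $(W^{1,s'})'$. For $s=q,q'$, the operator $\mathcal N$ has norm $O(\ep)$ on $L^s(D_0)$. By the preceding identity it also has norm $O(\ep)$ on $W_0^{1,s}(D_0)$. Since $\div(1+\mathcal N)v=\div(\mathcal Cv)$, the map
\[
\Pi v=\big((1+\mathcal N)^{-1}v\big)\circ\Theta^{-1}
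\]
is an isomorphism of $V^s(D_0)$ onto $V^s(D_1)$, and it is bounded on $L^s$.

Pulled back by $\Pi$, the Stokes problem in $D_1$ has the operator $\pd_t(1+M_0)+A+M_1$. Here $M_0:X_0\to X_0$ and $M_1:X_1\to X_{-1}$ do not depend on time and have norm $O(\ep)$. For small $\ep$ this is a small perturbation of \eqref{iso}, so it is invertible. We solve with $f,\FF$ extended by zero outside $G_R\times I$, and obtain $u^f\in H^{\frac12,r}(\R;L^q)\cap L^r(\R;W^{1,q})$. Then $\|d_ju^f\|_{L^r}\lec2^{-j/2}$, and (F1) applies because $\sigma_1<\frac12$.
\end{proof}

\begin{lem}[Summation]\label{L:sum}
Let $1<q_0<q<q_1<\infty$. If $\|z_j\|_{L^s}\le2^{-\frac j{2s}}a_j$ for $s=q_0,q_1$ and all $j\ge0$, then
\[
\Big\|\sum_jz_j\Big\|_{L^q}\lec\big\|(2^{-\frac j{2q}}a_j)_j\big\|_{\ell^q}.
\]
\end{lem}

\begin{proof}
Write $\frac1q=\frac{1-\lambda}{q_0}+\frac\lambda{q_1}$ and $t_j=2^{-j(\frac1{2q_0}-\frac1{2q_1})}$. Then
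\[
t_j^{-\lambda}\max\big(\|z_j\|_{L^{q_0}},\,t_j\|z_j\|_{L^{q_1}}\big)\le2^{-\frac j{2q}}a_j .
\]
The claim is the discrete $J$-method description of $(L^{q_0},L^{q_1})_{\lambda,q}=L^q$ \cite[Chapters 3 and 5]{BL}.
\end{proof}

\end{document}
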